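\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\begin{document}

\title{Flat fronts, nucleation and the failure of mean-field theory\\ in fixed-energy sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the driven and the fixed-energy Bak--Tang--Wiesenfeld sandpiles have different equations of state on hypercubic lattices of high dimension $d$. As $d\to\infty$ the driven model follows mean-field theory, with activity rising linearly from energy density $d$. The fixed-energy model stays almost frozen up to density $2d$. We also determine, in every $d\ge2$, the critical behavior when grains are dropped on a uniform background of height $b\ge d$. The transition is discontinuous for $b=2d-1$, has exponent $\beta=1/(d-1)$ for $b=2d-2$, and is of infinite order for smaller $b$. For these homogeneous initial conditions there is no upper critical dimension.
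\end{abstract}

\maketitle

Many systems far from equilibrium can be trapped in absorbing configurations, and undergo a phase transition where activity first sustains itself. Sandpiles \cite{btw}, the standard models of self-organized criticality, have such a transition once drive and dissipation are switched off \cite{dvz}. The control parameter of this fixed-energy sandpile (FES) is the conserved energy density $\zeta$. The order parameter is the density $\rho_a$ of active sites.

Vespignani, Dickman, Mu\~noz and Zapperi \cite{vdmz} argued from a field theory that the driven model and the FES approach criticality in different ways. They assigned the FES an upper critical dimension of four, above which $\rho_a\sim(\zeta-\zeta_c)^\beta$ with $\beta=1$. This was meant to cover both stochastic sandpiles and the deterministic Bak--Tang--Wiesenfeld (BTW) model.

The BTW case has since been found to be nonergodic \cite{nonerg}, and has been solved on the ring and on the complete graph \cite{solved}. Its threshold differs from the driven density, numerically on the square lattice and provably on some other graphs \cite{flw}. (For one stochastic model the two are proved to agree in $d=1$ \cite{arw}.) The threshold also depends on the initial condition, although the critical behavior has been reported not to \cite{park}. Rigorous work on $\Z^d$ concerns whether activity persists \cite{fmr,flp} and how it spreads \cite{bourabee}. To our knowledge it has not determined the size of the order parameter near threshold for any $d\ge2$.

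In this Letter we prove the difference between the two ensembles on lattices of high dimension, and show that the mean-field prediction for the BTW-FES fails in arbitrarily high dimension. The mechanism is simple. A front parallel to a lattice plane gives only one grain to each site ahead of it, so it must nucleate afresh in every plane. The difficulty is that an infinite system contains arbitrarily large active seeds, and one must show that they cannot entrain it.

In the BTW model each site $x\in\Z^d$, $d\ge2$, has an integer height $z(x)$. A site is active if its height is at least $2d$, and it topples by passing one grain to each neighbor. After $v(x)$ topplings at each $x$ the heights are $z+\Delta v$, where $\Delta$ is the lattice Laplacian. Under parallel updating the toppling numbers obey
\begin{equation}
u_{t+1}=F(u_t),\qquad u_0=0,\qquad F(v)=v+\mathbf 1\{z+\Delta v\ge2d\}.
\end{equation}
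On integer functions $F$ is nondecreasing in both $v$ and $z$. Under sequential updating each site has a unit-rate Poisson clock, and topples when the clock rings if it is active.

For the FES, $\rho_a$ is the long-time value of $u_t(0)/t$. We do not assume that this limit exists: all our bounds hold almost surely for the lower and upper limits alike. We write $\exp_m$ for the $m$-fold iterated exponential. The positive constants $c,C$ depend only on $d$, and distances are in the supremum norm unless marked otherwise.

We obtain three results. First, the driven sandpile defined below satisfies, at any fixed $\rho_a\in(0,1)$ and as $d\to\infty$,
\begin{equation}\label{driven}
\zeta=d\,(1+2\rho_a)+O(d^{15/16}).
\end{equation}
This is the mean-field law, in which heights are uniform modulo $2d$.

Second, take the FES with grains placed at random as in Ref.~\cite{vdmz}, so that the heights are independent and Poisson with mean $\zeta$. For all large $d$, all integers $m\ge0$ and either update rule,
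\begin{equation}\label{frozen}
\rho_a\le\frac1{\exp_m(1)}\qquad\text{if}\quad \zeta\le2d-3d^{5/6}-m .
\end{equation}
With parallel updating the same bound holds for $1-\rho_a$ if $2d+3d^{5/6}+m\le\zeta\le3d$. Thus at $\zeta=\alpha d$ with $1<\alpha<3$, the driven activity tends to $(\alpha-1)/2$, while the FES activity tends to a step from $0$ to $1$ at $\alpha=2$.

Third, fix any $d\ge2$ and an integer $1\le r\le d$. Add independent Poisson$(\delta)$ numbers of grains to the uniform background $b=2d-r$. For small $\delta=\zeta-b>0$ and either update rule,
\begin{equation}\label{laws}
\begin{aligned}
&\rho_a\ge c, && r=1,\\
&c\,\delta^{1/(d-1)}\le\rho_a\le C\,\delta^{1/(d-1)}, && r=2,\\
&1/\exp_{r-2}(\delta^{-C})\le\rho_a\le1/\exp_{r-2}(\delta^{-c}), && 3\le r\le d.
\end{aligned}
\end{equation}
The background itself is stable, so $\zeta_c=b$ and these are critical laws. We treat the three cases in turn.

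\medskip
\emph{(i) Driven sandpile:} We use Gabrielov's form of bulk dissipation \cite{gab}, with real heights on a torus of $V=L^d$ sites and threshold $D=2d+\epsilon$, $0<\epsilon\le1$. In each time step every active site loses $D$ and gives one unit to each neighbor. Each site then independently receives $B\in\{0,1\}$ units, with $\E B=h<\epsilon$. We hold $h/\epsilon$ fixed, and take $L$ large depending on $d$ and $\epsilon$.

We start from the stationary state of infinitely slow driving. It is translation invariant, and is the uniform measure on a set of stable configurations that forms a fundamental domain of the lattice $(\epsilon-\Delta)\Z^V$ \cite{gab}.

Let $z_t$ be the configuration at time $t$, with mean height $\zeta_t$ and activity $\rho_t$. The overshoot $o_t=(z_t(0)-2D)_+$ obeys $o_{t+1}\le(o_t+B-\epsilon)_+$. Kingman's bound for this recursion \cite{kingman} gives $\E o_t\le h/[2(\epsilon-h)]=O(1)$, so $\zeta_t$ is bounded. Since $\zeta_{t+1}-\zeta_t=h-\epsilon\rho_t$, the time average of $\rho_t$ is $\rho_a=h/\epsilon$, as in Ref.~\cite{vdmz}.

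Topplings add lattice vectors and the drive is an independent shift, so $z_t$ remains uniform modulo the lattice. Its probability density is therefore at most $1/\det(\epsilon-\Delta)$, and its differential entropy per site is at least
\[
\frac1V\log\det(\epsilon-\Delta)\ \xrightarrow[L\to\infty]{}\ \log D-\sum_{k\ge1}\Big(\frac{2d}D\Big)^k\frac{p_k}k=\log D-O(1/d).
\]
Here $p_k$ is the return probability of simple random walk, and $\sum_{k\ge1}p_k=O(1/d)$.

Let $N(x)$ count the active neighbors of $x$ at time $t$. Mark each site independently with probability $s=d^{-1/2}$, and let $\hat N(x)$ be $1/s$ times the number of marked active neighbors. Revealing which marked sites are active costs an entropy of at most $sV\log2$, and it determines $\hat N$. Hence $Y=z_{t+1}-\hat N$ has entropy per site at least $\log D-O(s)$. By subadditivity and translation invariance, the entropy $H$ of $Y(0)$ obeys the same bound.

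Put $w=z_t(0)-D\,\mathbf 1\{z_t(0)\ge D\}$, so that $0\le w\le D+o_t$. Then $Y(0)=w+B+N(0)-\hat N(0)$, and $\E|N(0)-\hat N(0)|\le(2d/s)^{1/2}$. Thus $\E|Y(0)-w|=O(d^{3/4})$.

Compare $Y(0)$ with the density $e^{-{\rm dist}(y,[0,D])/\sigma}/(D+2\sigma)$, where $\sigma=d^{7/8}$. The relative entropy is at most
\[
-H+\log(D+2\sigma)+O(d^{3/4})/\sigma=O(d^{-1/8}).
\]
By Pinsker's inequality the two laws are within $O(d^{-1/16})$ in total variation. Projecting both onto $[0,D]$ gives $\E w=D/2+O(d^{15/16})$. Since $\zeta_t=\E w+D\rho_t$, averaging over time yields Eq.~(\ref{driven}).

\medskip
\emph{(ii) Fixed-energy sandpile:} We first dispose of the update rule. We then sort the excess grains by scale, absorb the small scales permanently, and confine the rest behind a slowly rising barrier.

\emph{Update rule.} Let $\tilde u_t$ be the sequential toppling numbers, and set $\tau^\pm_0=0$. Let $\tau^+_{j+1}(x)$ be the first ring at $x$ after the maximum of $\tau^+_j$ over $x$ and its neighbors. Define $\tau^-$ in the same way with the minimum. A ring at $x$ replaces $\tilde u(x)$ by $F(\tilde u)(x)$, so monotonicity and induction on $j$ give
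\[
\tilde u_t(x)\ge u_j(x)\ \text{ for }t\ge\tau_j^+(x),\qquad
\tilde u_t(x)\le u_j(x)\ \text{ for }t<\tau_{j+1}^-(x).
\]
For the second inequality, note that the last ring at $x$ before $\tau^-_{j+1}(x)$ comes no later than $\tau^-_j$ at $x$ and at all its neighbors.

The times $\tau_j^\pm(0)$ are the maximum and minimum, over at most $(2d+1)^j$ paths, of a sum of $j$ independent unit exponentials. Such a sum exceeds $Cj$ with probability at most $2^je^{-Cj/2}$. It is below $j/(6d+3)$ with probability at most $[e/(6d+3)]^j$. The Borel--Cantelli lemma gives
\begin{equation}\label{update}
c\,\liminf_t \frac{u_t(0)}t\le\rho_a^{\rm seq}\le(6d+3)\limsup_t \frac{u_t(0)}t .
\end{equation}
From now on we may therefore update in parallel.

\emph{Sorting by scale.} The idea of sorting a sparse random set into levels is standard \cite{sparse}. We regard a nonnegative integer field as a collection of grains, and call it \emph{$M$-sparse} if every set of diameter at most $M^6$ carries at most $M$ grains. A translation-invariant random field $S$ is \emph{$M$-rare} if:
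\begin{enumerate}
\item[(a)] $\Prob(S(0)>0)\le M^{-10d}$;
\item[(b)] $\E e^{S(0)}\le e^{6d^2}$;
\item[(c)] there is a symmetric set $\mathcal D\subset[-M,M]^d$, containing $0$ and with $|\mathcal D|\le M^{1/2}$, such that the restrictions of $S$ to $A$ and $A'$ are independent whenever $A-A'$ avoids $\mathcal D$.
\end{enumerate}

Let $S$ be $M$-rare for an integer $M\ge M_*=(100d)^{20}$. Put $S'(x)=S(x)$ if the cube of radius $M^6$ about $x$ holds more than $M$ grains, and $S'(x)=0$ otherwise. Then $S-S'$ is $M$-sparse. We claim that $S'$ is $M'$-rare, with $M'=\lceil\exp M^{1/5}\rceil$.

The cube has at most $M^{7d}$ sites. If it holds more than $M$ grains, then some site holds more than $M^{1/4}$, or more than $M^{3/4}$ sites are occupied. In the latter case we can greedily choose $\lceil M^{1/4}\rceil$ occupied sites whose differences avoid $\mathcal D$. Hence
\[
\Prob(S'(0)>0)\le M^{7d}e^{6d^2-M^{1/4}}+(M^{-3d})^{M^{1/4}}\le e^{-20dM^{1/5}}\le M'^{-10d}.
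\]
We used $M^{1/4}\ge100d\,M^{1/5}$ and $M^{1/5}\ge\max(14d\log M,\,6d^2)$, both valid for $M\ge M_*$. Property (b) is inherited. Property (c) holds with the cube of radius $3M^6$, whose volume is at most $M^{7d}\le M'^{1/2}$. This proves the claim.

Starting from an $M_0$-rare field $S_0$, iteration gives $M_k$-rare fields $S_k$ and $M_k$-sparse layers $\xi_k=S_k-S_{k+1}$. Almost surely $S_k=\sum_{j\ge k}\xi_j$. Also $M_{k+1}^{1/10}\ge\exp M_k^{1/10}$, so
\begin{equation}\label{tower}
M_k\ge M_0^{9/10}\exp_k(M_0^{1/10}),\qquad \sum_k1/M_k\le\tfrac12 .
\end{equation}

\emph{Absorbing one layer.} If $\xi$ is $M$-sparse, there is an integer function $U\ge0$ with
\begin{equation}\label{absorb}
\xi+\Delta U\le1 .
\end{equation}
We build it from minima of one-dimensional profiles, a device of Fey, Levine and Peres \cite{flp}.

Start with each grain as a separate group. Merge two groups whenever their bounding boxes, enlarged by $M$ on every side, intersect. By induction a group of $\nu$ grains has diameter at most $2M(\nu-1)$. Two groups of at most $M$ grains therefore merge into one of diameter below $4M^2$, which by sparseness again has at most $M$ grains. So the process terminates locally, leaving disjoint enlarged boxes.

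Fix a group and an axis $i$, and let $n_1\le\dots\le n_\nu$ be the $i$th coordinates of its grains. The integers $n'_a=n_a+2a-\nu-1$ are distinct and have the same sum. Set
\[
q_i(n)=\sum_{a=1}^\nu\big[(n'_a-n)_+-(n_a-n)_+\big].
\]
This vanishes outside $(n_1-\nu+1,\,n_\nu+\nu-1)$. It is nonnegative because $\sum_{a>j}(n'_a-n_a)=j(\nu-j)\ge0$ for $0\le j\le\nu$. Its second difference satisfies $q_i''(n)\le1-\#\{a:n_a=n\}$.

The Laplacian of $\min_iq_i(x_i)$ at $x$ is at most $q_i''(x_i)$ for a minimizing $i$, and it vanishes outside the enlarged box. Summing these minima over the groups gives Eq.~(\ref{absorb}).

Absorption cannot lower the activity. Indeed $u_t=F^t(0)\le F^t(U)$, and $F^t(U)-U$ are the toppling numbers of the configuration $z+\Delta U$.

\emph{The barrier.} Write $x=(n,y)$ with $y\in\Z^{d-1}$, and let $P\ge1$ be an integer. Let $Q_k(x)$ be the box $|n'-n|\le M_k^2$, $|y'-y|\le3PM_k^4$. Suppose that $z\le2d-2+\sum_k\xi_k$, where the sum runs over some set of levels. Suppose also that each $Q_k(x)$ holds at most $M_k$ grains of $\xi_k$, and that for each $x$ only finitely many hold any. We show that
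\begin{equation}\label{barrier}
\rho_a\le2/P .
\end{equation}

With $\chi(s)=\min\{1,(2-s)_+\}$, define the finite function
\[
\psi(n,y)=\sum_k\sum_{n',y'}\xi_k(n',y')\,\frac{(M_k^2-|n-n'|)_+^2}{2M_k^2}\,\chi\Big(\frac{|y-y'|}{PM_k^4}\Big).
\]
The second difference of $(\lambda-|n|)_+^2/2\lambda$ is at most $1/\lambda$, vanishes for $|n|>\lambda$, and equals $1/\lambda-2$ at $n=0$. Let $\mu(n,y)$ count the grains of $\sum_k\xi_k$ at sites $(n,y')$ with $|y'-y|\le P$. At most $M_k$ grains of level $k$ contribute to each of the following differences, so Eq.~(\ref{tower}) gives
\[
\psi''\le\tfrac12-\mu,\qquad |\psi(n,y)-\psi(n,y')|\le\tfrac14\quad\text{for }|y-y'|\le P .
\]
Here the double prime is the second difference in $n$.

We prove $u_{jP}\le\psi+2j$ by induction on $j$; the case $j=0$ is clear. Fix $(n_0,y_0)$. On the tube $|y-y_0|\le P$ we have $u_{jP}\le f(n):=\psi(n,y_0)+2j+\frac14$. Take an integer function $W(n)$ with $W''=1-\mu(\cdot,y_0)$, so that $g=W-f$ has $g''\ge\frac12$. By adding an integer affine function to $W$ we can arrange
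\[
0\le g(n_0+1)-g(n_0)<1,\qquad \tfrac12\le g(n_0)<\tfrac32 .
\]
Then $g$ is nondecreasing to the right of $n_0$. To the left it drops by less than $\frac12$ in the first step and increases afterwards. Hence $W\ge f$ everywhere.

On the tube $z+\Delta W\le2d-1$, that is, $F(W)=W$. Since $F$ couples only neighbors, $u_{jP+i}\le W$ on $|y-y_0|\le P-i$ for $0\le i\le P$. So
\[
u_{(j+1)P}(n_0,y_0)\le W(n_0)<\psi(n_0,y_0)+2(j+1),
\]
which completes the induction and proves Eq.~(\ref{barrier}).

The three steps combine as follows. If $S_0$ is $M_0$-rare with $M_0\ge M_*$, and $r\ge2$, then
\begin{equation}\label{master}
z\le2d-r+S_0\quad\Longrightarrow\quad\rho_a\le2/M_{r-2}.
\end{equation}
Indeed, absorbing $\xi_0,\dots,\xi_{r-3}$ leaves heights at most $2d-2+\sum_{k\ge r-2}\xi_k$. We then apply Eq.~(\ref{barrier}) with $P=M_{r-2}$. Each relevant $Q_k(x)$ has diameter at most $M_k^6$, so it holds at most $M_k$ grains of $\xi_k$. It holds any with probability at most $M_k^{-3d}$, which is summable.

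\emph{Poisson heights.} We now prove Eq.~(\ref{frozen}). The heights satisfy
\begin{equation}\label{tails}
\Prob(z>\zeta+d^{5/6})\le e^{-d^{2/3}/6},\qquad \E e^z\le e^{4d}.
\end{equation}
Call a site high if its height exceeds $b=\lfloor\zeta+d^{5/6}\rfloor$. Put $K=\lfloor d^{5/12}\rfloor$, let $U=K$ on high sites and $U=0$ elsewhere, and set $S_0=(z+\Delta U-b-K^2)_+$.

If $S_0(x)>0$, then $x$ has more than $K$ high neighbors or $z(x)>2dK$. This has probability at most
\[
(2d\,e^{-d^{2/3}/6})^K+e^{4d-2dK},
\]
whose logarithm is of order $-d^{13/12}$. For large $d$ it is therefore below $M_*^{-10d}=e^{-200d\log(100d)}$. Property (b) follows from $S_0\le z_++2dK$. Property (c) holds with the $\ell^1$ ball of radius two. So $S_0$ is $M_*$-rare.

Since $2d-b-K^2\ge m+2$, Eq.~(\ref{master}) applies to $z+\Delta U$ with $r=m+2$. Together with Eqs.~(\ref{update}) and (\ref{tower}) it gives Eq.~(\ref{frozen}). The bound also holds on a large torus with $t\to\infty$ taken first \cite{torus}.

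Finally, under parallel updating the configuration $4d-1-z$ has toppling numbers $t-u_t$. For $2d\le\zeta\le3d$ it satisfies Eq.~(\ref{tails}) with $\zeta$ replaced by $4d-1-\zeta$. The same proof then bounds $1-\rho_a$.

\medskip
\emph{(iii) Critical behavior on a uniform background:} Let $z=2d-r+S_0$, with $S_0$ independent Poisson$(\delta)$.

\emph{Upper bounds.} The field $S_0$ is $M_0$-rare with $M_0=\lfloor\delta^{-1/(10d)}\rfloor$. For $r\ge3$, Eqs.~(\ref{master}) and (\ref{tower}) give the upper bound in Eq.~(\ref{laws}).

For $r=2$ take $P=\lfloor(\delta M_*^{10d})^{-1/(d-1)}\rfloor$, and cut each hyperplane $x_1=n$ into cubes of side $P$, on a common grid. The numbers of added grains in these cells form an $M_*$-rare field on the lattice of cells. Sort this field by scale, and give each grain the level of its cell. The cells meeting $Q_k(x)$ form a set of diameter at most $6M_k^4+1\le M_k^6$. Hence Eq.~(\ref{barrier}) applies as before, and gives $\rho_a\le C\delta^{1/(d-1)}$.

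\emph{Schedules.} For the lower bounds we construct a \emph{schedule of period $P$}. This is an integer function $T\ge0$, differing by less than $P$ between neighbors, such that each $x$ has at least $2d-z(x)$ \emph{earlier} neighbors, meaning neighbors with smaller $T$.

Given a schedule, $u_{T(x)+kP+1}(x)\ge k+1$ for all $k\ge0$, by induction on $t=T(x)+kP$. Indeed, at time $t$ the site $x$ and all its neighbors have toppled at least $k$ times, and its earlier neighbors at least $k+1$ times. If $x$ has toppled exactly $k$ times, it is therefore active. Hence $\rho_a\ge1/P$.

It is enough to find, almost surely, a function $T$ that is bounded below and meets the condition on earlier neighbors outside a finite set. For some fixed cube, such a $T$ then exists with positive probability with all its exceptions inside the cube. This event does not involve the heights in the cube, which are all at least $2d$ with positive probability. So the bound $1/P$ holds at every site with positive probability, and by ergodicity with probability one.

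For $r=1$ the choice $T=|x|_1$ gives $\rho_a\ge\frac12$.

For $r\ge2$ we use Lipschitz percolation \cite{lip}. Let the sites of $\Z^n$, $n\ge2$, be open independently with probability close enough to one. Then there is almost surely a function $\phi:\Z^{n-1}\to\Z_+$, differing by at most one between neighbors, with every $(J,\phi(J))$ open. The values $\phi(J)$ have a uniform exponential tail, so $\phi(J)=O(\log|J|)$.

\emph{The case $r=2$.} Let $L=\lceil C\delta^{-1/(d-1)}\rceil$ with $C$ large. For an axis $i$, write $x=(n,y)$ with $n=x_i$. In each hyperplane $x_i=n$ place the same row of $(d-1)$-dimensional cubes of side $L$, and call a cube open if it holds an added grain. Lipschitz percolation in two dimensions gives added grains at sites $(n,y_n)$, with $|y_{n+1}-y_n|_1\le dL$ and $|y_n|_1=O(\log|n|)$. Put
\[
g_n(y)=\min\{|y|_1,\ 2|y-y_n|_1-2|y_n|_1\}.
\]
This equals $|y|_1$ once $|y|_1\ge4|y_n|_1$. It changes by at most $4dL$ from $n$ to $n+1$. Every $y\ne y_n$ has a neighbor with smaller $g_n$, because both expressions vanish at $y=0$.

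Making this construction for each axis, set
\[
T(x)=4dL\,|x|+|x|_1+\sum_{\rm axes}\big[g_n(y)-|y|_1\big].
\]
This is bounded below, and differs by $O(L)$ between neighbors. Let $x$ be far from the origin.

If $x$ lies in the cone $|y|\le|n|/2$ about some axis, then $T=(4dL+1)|n|+g_n(y)$ at $x$ and at its neighbors. The step along that axis toward the origin gives one earlier neighbor. The hyperplane contains another unless $y=y_n$, and there the added grain makes one enough.

If $x$ lies in no such cone, the sum over axes vanishes near $x$. At least two coordinates of $x$ are nonzero, and each gives an earlier neighbor. Thus $P=O(L)$, and $\rho_a\ge c\,\delta^{1/(d-1)}$.

\emph{The case $r\ge3$.} Call a finite set \emph{$s$-spanned} if its sites can be listed so that each $x$ is preceded by at least $s-S_0(x)$ of its neighbors. Unions of $s$-spanned sets are $s$-spanned. Attaching an $(s-1)$-spanned face to an $s$-spanned box gives an $s$-spanned box.

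We need a version of a known estimate from bootstrap percolation \cite{boot}. For $1\le s\le n\le d$ there is $L_s\le\exp_{s-1}(\delta^{-C})$ such that
\begin{equation}\label{span}
\Prob(\text{an $n$-dimensional cube of side $L$ is not $s$-spanned})\le e^{-L^{\kappa_s}}
\end{equation}
for all $L\ge L_s$, where $\kappa_s=8^{-s}$. For $s=1$ one grain suffices, and we take $L_1=\lceil\delta^{-2}\rceil$.

For $s\ge2$ we use induction. A cube of side $\ell_0=L_{s-1}$ has at least $s$ added grains on every site with probability at least $\delta^{(s+1)\ell_0^d}$. Enlarging its side from $j$ to $j+1$ attaches $n$ faces, each a union of at most $2^n$ cubes of side $j$ and dimension $n-1$. By Eq.~(\ref{span}) for $s-1$, all these cubes, for all $j\ge\ell_0$, are $(s-1)$-spanned with probability at least $\frac12$. They are disjoint from the first cube. So any cube of side at least $\ell_0$ is $s$-spanned with probability at least $p=\frac12\delta^{(s+1)\ell_0^d}$.

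A cube of side $L$ contains $\ell=\lfloor\sqrt L\rfloor$ disjoint cubes of side $\ell$. Suppose one of them is $s$-spanned, and all $(n-1)$-dimensional cubes of side $\ell$ inside the large cube are $(s-1)$-spanned. Sliding the small cube one step at a time then shows that the large cube is $s$-spanned. The probability of failure is thus at most
\[
e^{-p\ell}+nL^ne^{-\ell^{\kappa_{s-1}}}.
\]
This is below $e^{-L^{\kappa_s}}$ for $L\ge L_s:=\lceil p^{-8}\rceil$, which proves Eq.~(\ref{span}).

Now tile $\Z^d$ by blocks of side $L=L_{r-1}$, labeled by $X\in\Z^d$. Call a block good if all its $dL$ cross sections are $(r-1)$-spanned. By Eq.~(\ref{span}) this has probability tending to one as $\delta\to0$.

For an axis $i$ write $X=(X_i,Y)$. Declare $(k,J)$ open if all blocks with $|X_i-k|\le d$ and $|Y-2dJ|\le2d$ are good. This field has finite range, so it dominates independent percolation of density close to one \cite{lss}. Let $f_i(Y)$ be the multilinear interpolation, at $Y/2d$, of the resulting Lipschitz function. Then $f_i$ changes by at most $1/2d$ between neighbors and is $O(\log|Y|)$. It is within $d-1$ of its values at the corners of the interpolation cell, so every block with $|X_i-f_i|<1$ is good.

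Put $\theta(X)=\lfloor2\sum_i|X_i-f_i|\rfloor$. If $|X_i-f_i|\ge1$, a step along axis $i$ toward the surface lowers the $i$th term of the sum by one. It raises the other terms by less than $\frac12$ in total, so it lowers $\theta$. Apart from finitely many, each block is therefore of one of two kinds.
\begin{itemize}
\item It has a neighbor of smaller $\theta$ along every axis. We list its sites by $\ell^1$ distance from the corner touching these neighbors.
\item It is good and has at least one neighbor of smaller $\theta$. We list its cross sections starting next to that neighbor, each in its spanning order.
\end{itemize}
Let $T$ be $L^d\theta(X)$ plus the position in the list. A site has at least $d\ge r$ earlier neighbors in the first case, and at least $r-S_0(x)$ in the second. The period is $O(L^d)$, so $\rho_a\ge cL^{-d}\ge1/\exp_{r-2}(\delta^{-C})$. With Eq.~(\ref{update}), this completes the proof of Eq.~(\ref{laws}).

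\medskip
In summary, driving the BTW model keeps its toppling invariants uniformly distributed, and in high dimension this enforces mean-field behavior. The FES instead remembers its initial condition, and its activity is limited by nucleation within lattice planes. The two ensembles therefore differ over a range of densities of width $2d$. For the homogeneous initial conditions of Eq.~(\ref{laws}), the mean-field value $\beta=1$ occurs in no dimension above two. By Eq.~(\ref{update}), the choice between parallel and sequential updating, raised in Ref.~\cite{vdmz}, cannot change this exponent.

Several questions remain. For Poisson heights without a background, Eq.~(\ref{frozen}) neither locates $\zeta_c$ nor gives $\beta$, and our proof needs very large $d$. It would be interesting to know whether the height of the tower in that bound is asymptotically sharp. Our arguments use deterministic toppling and say nothing about stochastic sandpiles, for which an upper critical dimension of four is still expected.

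\begin{thebibliography}{99}
\bibitem{torus} On a torus of side $L$, apply the construction to the periodic extension of the heights, and let $k$ be the first level with $M_k>L^{1/7}$. For large $L$, $S_k(0)$ depends only on heights within distance $3L^{6/7}<L/2$, so it has the same law as on $\Z^d$. Hence $S_k$ vanishes identically with probability at least $1-L^{-3d/7}$. On that event there are finitely many layers, and the remaining steps are deterministic.
\end{thebibliography}

\end{document}
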